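\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\di}{div}

\begin{document}
\title{Sharp Vanishing Viscosity Limits for 3D Navier-Stokes Equations with Navier-Slip Boundary Conditions near $C^1$ Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes equations with a general Navier-slip condition in a bounded smooth domain of $\R^3$. We assume only that the Euler equations have a $C^1$ solution on $[0,T]$. We prove that for small viscosity $\nu$ the Navier-Stokes solution is regular on all of $[0,T]$, is Lipschitz uniformly in $\nu$, and converges in $L^\infty$ at the optimal rate $\sqrt{\nu t}$. The boundary layer expansion holds in the uniform norm for the velocity and for its gradient. Moreover, for $2\le p<\infty$, the $W^{1,p}$ error is $O(\nu^{1/(2p)})$ if and only if the initial vorticity belongs to $B^{1/p}_{p,\infty}$. In particular, the rates $\nu^{1/4}$ in $H^1$ and $\nu^{1/2}$ in $L^\infty$ hold for all $H^s$ data with $s>5/2$, and we compute the limiting constants. No compatibility condition on the vorticity is needed.
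\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded smooth domain with outward normal $n$. We are concerned with the limit $\nu\to0$ in the system
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\p_tu^\nu-\nu\Delta u^\nu+u^\nu\cdot\nabla u^\nu+\nabla\pi^\nu=0,\quad \di u^\nu=0&\mbox{in }\Omega\times(0,T),\\[1mm]
u^\nu|_{t=0}=u_0&\mbox{in }\Omega,
\end{array}\right.
\end{equation}
under the boundary conditions
\begin{equation}\label{BC}
u^\nu\cdot n=0,\qquad n\times\curl u^\nu=Bu^\nu\qquad\mbox{on }\p\Omega\times(0,T).
\end{equation}
Here $B$ is a smooth field of symmetric linear maps of the tangent planes, independent of $\nu$ and of any sign. The expected limit solves
\begin{equation}\label{Eu}
\left\{\begin{array}{ll}
\p_tu^0+u^0\cdot\nabla u^0+\nabla\pi^0=0,\quad\di u^0=0&\mbox{in }\Omega\times(0,T),\\[1mm]
u^0\cdot n=0\ \mbox{ on }\p\Omega\times(0,T),\qquad u^0|_{t=0}=u_0.&
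\end{array}\right.
\end{equation}
The choice $B=0$ gives the vorticity-slip condition. The choice $B=2(\alpha-\nabla n)$ gives Navier's friction law $(D(u^\nu)n+\alpha u^\nu)_\tau=0$.

Without a boundary, a sufficiently smooth Euler flow is approximated by regular viscous flows for as long as it exists; see Constantin \cite{Co}. Under a slip condition, Iftimie and Planas \cite{IP} proved that weak solutions converge in $L^2$ when $u_0\in H^s$, $s>5/2$. Iftimie and Sueur \cite{IS} found a boundary layer of width and amplitude $\sqrt\nu$ and justified it in the energy norm; see also \cite{WWX,GK}. For flat boundaries and $B=0$ this layer is absent, and convergence holds in higher Sobolev norms \cite{XX07,BC10}. Beir\~ao da Veiga and Crispo \cite{BC12} showed that this fails for curved boundaries.

The theory of strong solutions in curved domains rests on the work of Masmoudi and Rousset \cite{MR}. They obtained a uniform Lipschitz bound on a short time interval, for data with seven conormal derivatives. From it, Gie and Kelliher \cite{GK} derived uniform convergence at any rate below $\nu^{3/8}$. Wang, Xin and Zang \cite{WXZ} proved on the same time interval that
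\begin{equation}\label{wxz}
\sup_t\|u^\nu-u^0\|_{H^1}\le C\nu^{1/4},\qquad \sup_t\|u^\nu-u^0\|_{L^\infty}\le C\nu^{1/2},
\end{equation}
provided that $B=0$, $u_0\in H^s$ with $s\ge6$, and $u_0$ satisfies \eqref{BC}. Xiao and Xin \cite{XX13} considered general $B$ under the hypotheses of \cite{MR}; we comment on their rates in Remark \ref{rXX}. For very regular data, expansions of high order have been justified in strong norms, for instance in the control problem of \cite{LSZ}. More recently, Ayd{\i}n and Kukavica \cite{AK} and Ayd{\i}n \cite{Ay} worked in the half-space with Lipschitz data having four, respectively three, conormal derivatives. They obtained local uniform bounds and the rate $\nu^{1/5}$ in $L^\infty$. All these uniform bounds use several derivatives beyond those of a classical solution of \eqref{Eu}.

Our aim is to remove every such requirement. We show that the existence of a $C^1$ solution of \eqref{Eu} on $[0,T]$ is enough for the uniform Lipschitz bound and for the second estimate in \eqref{wxz}, on the whole of $[0,T]$ and for every $B$. We determine the leading term of $u^\nu-u^0$ and of its gradient. We also show that the first estimate in \eqref{wxz} holds precisely when $\curl u_0\in B^{1/2}_{2,\infty}(\Omega)$.

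There are two main difficulties. The pressure is not bounded in $L^\infty$ by its source, and the boundary layer profile is merely continuous along $\p\Omega$, so the usual ansatz cannot be inserted in the equations. We deal with both by duality. A test function concentrated at scale $\sqrt{\nu t}$ is evolved backwards by the adjoint linearized system. The idea of following a localized test function along a trajectory is borrowed from Kiselev and Nazarov \cite{KN}, who used it for scalar equations. Here the key point is that the curl of the adjoint solution obeys an equation containing only one derivative of the drift. A weighted div-curl inequality then shows that the gradient of the adjoint solution stays concentrated near one trajectory. Hence it suffices to build a boundary layer along that trajectory, with frozen coefficients. This controls local averages of the error, and parabolic regularity in Lagrangian coordinates converts averages into pointwise bounds.

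Section 2 collects known facts, and Section 3 contains the expansion and the main results. The profile is estimated in Section 4. The duality argument and the first uniform bounds are given in Section 5. The remainder is estimated pointwise in Section 6, and the $W^{1,p}$ theory is developed in Section 7.

\section{Notations and preliminaries}

Put $\Gamma=\p\Omega$. Fix $d\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to ${\rm dist}(\cdot,\Gamma)$ in a tubular neighborhood $\mathcal U$ of $\Gamma$. For $x\in\mathcal U$, let $\bar x$ be the nearest point of $\Gamma$. We extend the normal by $n=-\nabla d$, and extend $B$ to a smooth matrix field on $\overline\Omega$. For small $h$ let $\Omega_h=\{d>h\}$.

We write $(\nabla v)_{ij}=\p_jv_i$ and use Euclidean norms for vectors and matrices. The $L^p(\Omega)$ norm is $\|\cdot\|_p$, $\|v\|_{1,p}=\|v\|_p+\|\nabla v\|_p$, and $[\cdot]_\gamma$ is the H\"older seminorm. Let $\PP$ be the Leray projection and
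$$V=\{v\in H^1(\Omega;\R^3):\ \di v=0,\ v\cdot n|_\Gamma=0\}.$$
The curl-free elements of $V$ are smooth and form a finite-dimensional space $\mathcal H$, with basis $(h_j)$. Throughout,
$$w=u^\nu-u^0,\quad \om^\nu=\curl u^\nu,\quad\om^0=\curl u^0,\quad\om_0=\curl u_0,\quad\e=\sqrt\nu\le1 .$$
Constants $C,c$ may depend on $\Omega,B,T,u^0,p$, but not on $\nu$. Other dependences are shown by subscripts.

A \emph{$C^1$ solution} of \eqref{Eu} is a field $u^0\in C([0,T];C^1(\overline\Omega))$ with values in $V$ such that $\p_tu^0=-\PP(u^0\cdot\nabla u^0)$ and $u^0(0)=u_0$. Its flow is bi-Lipschitz and preserves $\Omega$, $\Gamma$ and the volume. The equation $\p_t\om^0+u^0\cdot\nabla\om^0=\om^0\cdot\nabla u^0$ holds in distributions, hence along trajectories. Such a solution exists for some $T>0$ if $u_0\in V\cap C^{1,\alpha}(\overline\Omega)$ with $\alpha>0$ \cite{Ko}, in particular if $u_0\in V\cap H^s$ with $s>5/2$.

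\begin{Lemma}\label{divcurl}
Let $1<p<\infty$ and $0<\gamma<1$.

(a) If $v\cdot n=0$ on $\Gamma$, then $\|v\|_{1,p}\le C(\|\curl v\|_p+\|\di v\|_p+\|v\|_p)$.

(b) If $v\in V$, then $\|v\|_{C^{1,\gamma}}\le C_\gamma(\|\curl v\|_{C^\gamma}+\|v\|_\infty)$.

(c) Every $G\in L^p(\Omega;\R^3)$ can be written as $G=h+\curl\Psi+\nabla q$, with $h\in\mathcal H$, $q\in W^{1,p}$, $\Psi\times n=0$ on $\Gamma$, and $\|h\|_p+\|\Psi\|_{1,p}\le C\|G\|_p$.
\end{Lemma}
\begin{proof}
See \cite{KY} for (a) and (c), and \cite{BW} for (b).
\end{proof}

\begin{Lemma}\label{local}
For $u_0\in V$, problem \eqref{NS}--\eqref{BC} has a unique maximal strong solution $u^\nu\in C([0,T^*);V)\cap L^2_{loc}([0,T^*);H^2)$. It is smooth on $(0,T^*)\times\overline\Omega$, and $\|u^\nu(t)\|_{1,2}\to\infty$ as $t\to T^*$ if $T^*<\infty$. For $\phi\in V$,
\begin{equation}\label{weak}
\int_\Omega(\p_tu^\nu+u^\nu\cdot\nabla u^\nu)\cdot\phi+\nu\int_\Omega\om^\nu\cdot\curl\phi+\nu\int_\Gamma Bu^\nu\cdot\phi=0 .
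\end{equation}
Moreover $\|u^\nu(t)\|_2\le C$ for $t\le T$, $t<T^*$. For fixed $\nu$, $t^{3/4}\|u^\nu(t)\|_{1,\infty}$ is bounded as $t\to0$.
\end{Lemma}
\begin{proof}
This is the classical theory of strong solutions; for the conditions \eqref{BC} see \cite{XX07} and \cite[Section 2]{XX13}. We recall the reason for the last assertion (cf. \cite{He}). The $L^2$ and $H^1$ energy estimates for $\p_tu^\nu$, with weights $t$ and $t^2$, bound $t^{1/2}\|\p_tu^\nu\|_2+t\|\p_tu^\nu\|_{1,2}$ near $t=0$. Stokes regularity then bounds $t^{1/2}\|u^\nu\|_{H^2}+t\|u^\nu\|_{H^3}$, and Agmon's inequality applies.
\end{proof}

For $B=0$, the Stokes operator $\mathcal A=\curl\curl$ is self-adjoint and nonnegative on $\PP L^2$. Its domain is $\{\phi\in V\cap H^2:\ \curl\phi\times n|_\Gamma=0\}$, and $D(\mathcal A^{1/2})=V$, $D(\mathcal A^{3/2})\subset H^3$ \cite{XX07}. We shall also use the Gagliardo-Nirenberg inequality
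\begin{equation}\label{GN}
\|v\|_\infty\le C\|v\|_2^{2/5}\|v\|_{1,\infty}^{3/5}.
\end{equation}

\begin{Lemma}\label{DGN}
Let $0<\ell\le1$, and let $v(\sigma,y)$ be a weak solution of
$$\p_\sigma v-\di(\mathsf a\nabla v+G_1)=G_0\qquad\mbox{in }(\ell^2/2,\ell^2]\times\Omega .$$
Suppose that $\mathsf a$ is symmetric and measurable, $R^{-1}\le\mathsf a\le R$, and $|v|+\ell|G_1|+\ell^2|G_0|\le M$. On the lateral boundary assume either $|(\mathsf a\nabla v+G_1)\cdot n|\le M/\ell$, or
$$|v(\sigma,y)-v(\sigma',y')|\le M\big(|y-y'|/\ell+(|\sigma-\sigma'|/\ell^2)^{1/5}\big).$$
Then $[v(\ell^2,\cdot)]_\gamma\le C_RM\ell^{-\gamma}$, where $\gamma\in(0,1)$ depends only on $R$ and $\Omega$.
\end{Lemma}
\begin{proof}
After dilation by $1/\ell$, this is the local De Giorgi-Nash estimate up to the boundary for the conormal and Dirichlet problems. See \cite[Chapter VI]{Li} and \cite[Chapter III, \S10]{LSU}.
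\end{proof}

\section{Asymptotic expansion of the solution and main results}

The defect of $u^0$ in the second boundary condition is the continuous tangent field
$$g=Bu^0-n\times\om^0\qquad\mbox{on }[0,T]\times\Gamma .$$
It drives the boundary layer $u^b(t,\xi,z)$, $\xi\in\Gamma$, $z\ge0$, of Iftimie and Sueur \cite{IS}. We write their equation along a trajectory $\xi(s)\in\Gamma$ of $u^0$, since no tangential derivative is then required. Put
$$n_0=n(\xi(s)),\qquad P_0=I-n_0\otimes n_0,\qquad A=\nabla u^0(s,\xi(s)),\qquad f=n_0\cdot An_0 .$$
Then $U(s,z)=u^b(s,\xi(s),z)$ is the solution, given by formula \eqref{formula} below, of
\begin{equation}\label{layer}
\left\{\begin{aligned}
&P_0(\p_sU+AU)+fz\p_zU-\p_z^2U=0,\qquad U\cdot n_0=0,\\
&\p_zU(s,0)=g(s,\xi(s)),\qquad U(0,z)=0 .
\end{aligned}\right.
\end{equation}
For a profile $F(t,\xi,z)$ we set $F_\nu(t,x)=F(t,\bar x,d(x)/\sqrt\nu)$ in $\mathcal U$, and $F_\nu=0$ outside $\mathcal U$.

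\begin{Theorem}\label{T1}
Let $u^0$ be a $C^1$ solution of \eqref{Eu} on $[0,T]$. There is $\nu_0>0$ such that, for $0<\nu\le\nu_0$, the strong solution of \eqref{NS}--\eqref{BC} exists on $[0,T]$ and satisfies
\begin{equation}\label{main1}
\|u^\nu(t)\|_{1,\infty}\le C,\qquad\|u^\nu(t)-u^0(t)\|_\infty\le C\sqrt{\nu t},\qquad 0\le t\le T.
\end{equation}
Furthermore, as $\nu\to0$,
\begin{equation}\label{main2}
\sup_{0<t\le T}\left(\frac{\|u^\nu-u^0-\sqrt\nu\,u^b_\nu\|_\infty}{\sqrt{\nu t}}+\big\|\nabla u^\nu-\nabla u^0+(\p_zu^b)_\nu\otimes n\big\|_\infty\right)\longrightarrow0 .
\end{equation}
In particular, $u^\nu\to u^0$ in $L^\infty(0,T;W^{1,\infty})$ if and only if $g\equiv0$.
\end{Theorem}

To state the Sobolev estimates, let $\delta_yF=F(\cdot+y)-F$ and
$$\mu_p(F,h)=\sup_{|y|\le h}\|\delta_yF\|_{L^p(\Omega_h)} .$$
Since $|\Omega\setminus\Omega_h|=O(h)$, a bounded function $F$ belongs to $B^{1/p}_{p,\infty}(\Omega)$ if and only if $\mu_p(F,h)=O(h^{1/p})$.

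\begin{Theorem}\label{T2}
Under the assumption of Theorem \ref{T1}, let $2\le p<\infty$ and $\nu\le\nu_0$.

(a) We have
$$\sup_{[0,T]}\|u^\nu-u^0\|_{1,p}\le C\big(\nu^{\frac1{2p}}+\mu_p(\om_0,\sqrt\nu)\big).$$
The left side is $O(\nu^{\frac1{2p}})$ as $\nu\to0$ if and only if $\om_0\in B^{1/p}_{p,\infty}(\Omega)$.

(b) For every $t\in(0,T]$,
$$\liminf_{\nu\to0}\nu^{-\frac1{2p}}\|\nabla(u^\nu-u^0)(t)\|_p\ge\|\p_zu^b(t)\|_{L^p(\Gamma\times\R_+)} .$$
If $\mu_p(\om_0,h)=o(h^{1/p})$, then the limit exists, uniformly in $t$, and equality holds.

(c) If $\om_0\in B^{1/2}_{2,\infty}(\Omega)$, then $\sup_{[0,T]}\|u^\nu-u^0\|_p\le C\nu^{\frac12+\frac1{2p}}$.
\end{Theorem}

If $u_0\in H^s$ with $s>5/2$, then $\om_0\in W^{1,3}\cap L^\infty$, so $\mu_p(\om_0,h)\le Ch^{\min(1,3/p)}$. All conclusions of both theorems then apply, for every $T$ smaller than the lifespan of $u^0$.

\begin{Remark}\label{sharp}\rm
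The rates are attained whenever $g\not\equiv0$. Indeed, $\p_zu^b=g$ at $z=0$, and \eqref{main2} gives
$$\lim_{\nu\to0}\nu^{-\frac12}\|w(t)\|_\infty=\|u^b(t)\|_{L^\infty},\qquad\liminf_{\nu\to0}\nu^{-\frac12-\frac1{2p}}\|w(t)\|_p\ge\|u^b(t)\|_{L^p(\Gamma\times\R_+)} .$$
As discovered in \cite{BC12}, $g\not\equiv0$ occurs even for $B=0$ and smooth compatible data. For example, in the unit ball take $u_0=(2-|x|^2)\,e_3\times x$. Then $\om_0=4(1-|x|^2)e_3+2x_3x$ is normal on $\Gamma$, whereas $\p_t\om^0|_{t=0}=-4x_3\,e_3\times x$ is tangent there. So both exponents in \eqref{wxz} are optimal.
\end{Remark}

\begin{Remark}\label{rXX}\rm
Theorem 1.1 of \cite{XX13} (in its arXiv version) asserts that $\|w\|_2^2\le C\nu^{2-s}$ and $\|w\|_{1,2}^2\le C\nu^{1-s}$ for every $s>0$. By Theorem \ref{T2}(b) and Remark \ref{sharp}, these bounds cannot hold for $s<1/2$ when $g\not\equiv0$. The proof given there uses $\|v\|_{L^1(\Gamma)}\le C\|v\|_{H^s(\Omega)}$ for small $s>0$, and this inequality is false for $s<1/2$.
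\end{Remark}

\begin{Remark}\rm
The first bound in \eqref{main1} forces $u^0$ to be Lipschitz, and \eqref{main2} forces $\nabla u^0(t)$ to be continuous in $\Omega$. If the Euler solution is only in $L^\infty(0,T;W^{1,\infty})$, Proposition \ref{short} still gives \eqref{main1} on an interval $[0,t_0]$ that depends on $u^0$ only through this norm. We do not know whether one can take $t_0=T$ in that case.
\end{Remark}

\section{Estimates of the boundary layer}

Fix a trajectory $\xi(s)$ on $\Gamma$ and abbreviate $g(s)=g(s,\xi(s))$. For tangent vectors $v(s)$ at $\xi(s)$, the equation $P_0(v'+Av)=0$ is the linear ODE $v'=-P_0Av-(v\cdot n_0')n_0$, whose coefficients are continuous. Let $E(s,\sigma)$ be its propagator, and put
$$J(s)=\exp\int_0^sf,\qquad\Theta(s,\sigma)=\int_\sigma^sJ^{-2}.$$
The substitution $U(s,z)=E(s,0)\widetilde U(\Theta(s,0),z/J(s))$ turns \eqref{layer} into the Neumann problem for the heat equation on a half-line. Thus
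\begin{equation}\label{formula}
U(s,z)=-\int_0^s\exp\Big(-\frac{z^2}{4J(s)^2\Theta(s,\sigma)}\Big)\frac{E(s,\sigma)g(\sigma)}{J(\sigma)\sqrt{\pi\Theta(s,\sigma)}}\,d\sigma .
\end{equation}

\begin{Lemma}\label{profile}
Uniformly with respect to the trajectory,
\begin{equation}\label{decay}
s^{-1/2}|U(s,z)|+|\p_zU(s,z)|\le Ce^{-cz^2/s}.
\end{equation}
The function $(s,\xi,y)\mapsto\p_zu^b(s,\xi,\sqrt s\,y)$ is uniformly continuous on $(0,T]\times\Gamma\times[0,\infty)$. The primitive $W(s,z)=\int_0^zU(s,z')\,dz'$ satisfies $|W|\le Cs$, $|\p_sW|\le C$, and
\begin{equation}\label{Weq}
P_0(\p_sW+AW)+f(zU-W)-\p_zU+g=0 .
\end{equation}
\end{Lemma}
\begin{proof}
Differentiate \eqref{formula} in $z$ and use $\tau=z/(2J(s)\sqrt{\Theta(s,\sigma)})$ as the variable of integration. This gives
$$\p_zU=\frac2{\sqrt\pi}\int_{\tau_0}^\infty e^{-\tau^2}\frac{J(\sigma)}{J(s)}E(s,\sigma)g(\sigma)\,d\tau,\qquad\tau_0=\frac z{2J(s)\sqrt{\Theta(s,0)}} .$$
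Since $\Theta(s,0)$ is comparable to $s$ and $U=-\int_z^\infty\p_zU$, we obtain \eqref{decay} and $|W|\le Cs$. Now put $z=\sqrt s\,y$. Then $\tau_0$ and $\sigma$ depend continuously on the parameters up to $s=0$, because $\Theta(s,0)/s\to1$. By dominated convergence, the integral is continuous in $(s,\xi(0),y)\in[0,T]\times\Gamma\times[0,\infty)$. It decays uniformly in $y$, so it is uniformly continuous. Finally, integrate \eqref{layer} over $(z_0,z)$ and let $z_0\to0$ to get \eqref{Weq}. This bounds $P_0\p_sW$, while $n_0\cdot\p_sW=-n_0'\cdot W$.
\end{proof}

\section{Uniform bounds by duality}

In this section we use only that $u^0\in L^\infty(0,T;W^{1,\infty})$. Fix $t\in(0,T]$ and put
$$\ell=\sqrt{\nu t},\qquad m=6/5 .$$
We take $\nu$ so small that $\sqrt{\nu T}$ is below a constant $\ell_0(\Omega)\le1$. For a center $X\in\overline\Omega$ and $\phi\in V$, define
$$\rho(x)=(\ell^2+|x-X|^2)^{1/2},\qquad\N(\phi)=\|\rho\curl\phi\|_m+\sum_j\Big|\int_\Omega\phi\cdot h_j\Big| .$$
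The exponent conjugate to $m$ is $6$, and
\begin{equation}\label{rho}
\|\rho^{-1}\|_6\le C\ell^{-1/2},\qquad\|\rho^{-1}\|_{L^6(|x-X|\ge h)}\le Ch^{-1/2}.
\end{equation}

\begin{Lemma}\label{hardy}
For $\phi\in V$, with $C$ independent of $X$ and $\ell$,
$$\|\phi\|_m+\|\rho\nabla\phi\|_m\le C\N(\phi),\qquad\|\phi\|_{1,1}\le C\ell^{-1/2}\N(\phi).$$
\end{Lemma}
\begin{proof}
Let $\|G\|_6=1$, and write $G=h+\curl\Psi+\nabla q$ by Lemma \ref{divcurl}(c). We are free to change $\Psi$ by gradients. By the trace theorem there is $q_1$, bounded in $W^{2,6}$, with $q_1=0$ and $\p_nq_1=\Psi\cdot n$ on $\Gamma$. After subtracting $\nabla q_1$ we have $\Psi\in W_0^{1,6}$ and $\|\nabla\Psi\|_6\le C$. Extend $\Psi$ by zero.

Let $d_0={\rm dist}(X,\Gamma)$. Morrey's inequality gives $|\Psi(X)|\le Cd_0^{1/2}$. Fix a cutoff $\chi_0$ that equals $1$ on the unit ball and is supported in the ball of radius $2$. If $d_0>0$, subtract from $\Psi$ the field
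$$\nabla\big[\Psi(X)\cdot(x-X)\,\chi_0(4(x-X)/d_0)\big].$$
It is supported in $\Omega$, and its gradient has $L^6$ norm at most $C|\Psi(X)|d_0^{-1/2}\le C$. We may therefore assume that $\Psi(X)=0$. Since $6>3$, Hardy's inequality now yields $\|\Psi/|x-X|\|_6\le C$. Consequently
$$\Big|\int_\Omega\phi\cdot G\Big|=\Big|\int_\Omega\phi\cdot h+\int_\Omega\curl\phi\cdot\Psi\Big|\le C\N(\phi),$$
that is, $\|\phi\|_m\le C\N(\phi)$. As $|\nabla\rho|\le1$, Lemma \ref{divcurl}(a) applied to $\rho\phi$ bounds $\|\rho\nabla\phi\|_m$. The last estimate follows from \eqref{rho}.
\end{proof}

When the center $X=X(s)$ moves, we write $\rho_s$ and $\N_s$.

\begin{Proposition}\label{adjoint}
Let $a(s)\in V$, with $\|a(s)\|_{1,\infty}$ locally bounded on $(0,t]$. Let $X:(0,t]\to\overline\Omega$ be locally Lipschitz, and suppose that
\begin{equation}\label{kappa}
\int_0^t\kappa(s)\,ds\le R,\qquad\kappa(s):=\|a(s)\|_{1,\infty}+\ell^{-1}|X'(s)-a(s,X(s))| .
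\end{equation}
For $\eta\in C_c^\infty(\Omega;\R^3)$, the backward problem
\begin{equation}\label{adj}
\p_s\phi-\nu\mathcal A\phi+\PP\big(a\cdot\nabla\phi-(\nabla a)^T\phi\big)=0,\qquad\phi(t)=\PP\eta,
\end{equation}
has a solution $\phi\in H^1_{loc}((0,t];V)\cap L^2_{loc}((0,t];D(\mathcal A^{3/2}))$, and
$$\N_s(\phi(s))\le C_R\big(\|\rho_t\curl\eta\|_m+\|\eta\|_m\big),\qquad0<s\le t .$$
\end{Proposition}
\begin{proof}
Put $\zeta=\curl\phi$. With summation over repeated indices,
\begin{equation}\label{cancel}
\curl\big(a\cdot\nabla\phi-(\nabla a)^T\phi\big)=a\cdot\nabla\zeta+\nabla a_j\times\p_j\phi-\nabla\phi_i\times\nabla a_i .
\end{equation}
Second derivatives of $a$ do not appear. So the last term of \eqref{adj} is a lower order perturbation of $\mathcal A$, mapping $D(\mathcal A)$ into $V$. Since $\PP\eta\in D(\mathcal A)$, maximal regularity in $V$ gives the solution. Its curl is locally in $L^2(H^2)\cap H^1(L^2)$ and satisfies
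$$\p_s\zeta+a\cdot\nabla\zeta+\nu\Delta\zeta=G,\qquad|G|\le C\kappa|\nabla\phi| .$$
On $\Gamma$ we have $\zeta\times n=0$ and $\di\zeta=0$, whence $\zeta\cdot\p_n\zeta=-(\di n)|\zeta|^2$. By \eqref{kappa},
$$|(\p_s+a\cdot\nabla)\rho|\le|a(s,x)-X'(s)|\le C\kappa\rho,\qquad|\nabla\rho|\le\rho/\ell .$$

For $\delta>0$ let $Z=(|\zeta|^2+\delta^2)^{1/2}$, $Y=\int_\Omega\rho^mZ^m$ and $D=\int_\Omega\rho^mZ^{m-2}|\nabla\zeta|^2$. Integration by parts and the trace inequality for $\rho^mZ^m\in W^{1,1}$ give
\begin{align*}
\int_\Omega\rho^mZ^{m-2}\zeta\cdot\Delta\zeta&\le-(m-1)D+C\ell^{-1}\sqrt{YD}+C\int_\Gamma\rho^mZ^m\\
&\le-(m-1)D+C\ell^{-1}(\sqrt{YD}+Y)\le C\ell^{-2}Y .
\end{align*}
Multiply the equation for $\zeta$ by $\rho^mZ^{m-2}\zeta$ and recall that $\nu\ell^{-2}=1/t$. We get
$$-\frac d{ds}Y^{1/m}\le C(\kappa+t^{-1})Y^{1/m}+C\kappa\|\rho\nabla\phi\|_m .$$
Next, $\mathcal Ah_j=0$, so
$$\Big|\frac d{ds}\int_\Omega\phi\cdot h_j\Big|=\Big|\int_\Omega\phi\cdot(a\cdot\nabla h_j+h_j\cdot\nabla a)\Big|\le C\kappa\|\phi\|_m .$$
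Integrate these inequalities over $(s,t)$, let $\delta\to0$, and use Lemma \ref{hardy}. The result is
$$\N_s(\phi(s))\le\N_t(\PP\eta)+C\int_s^t(\kappa+t^{-1})\N_\sigma(\phi(\sigma))\,d\sigma .$$
We conclude by Gronwall's lemma, since $\curl\PP\eta=\curl\eta$ and $\int\PP\eta\cdot h_j=\int\eta\cdot h_j$.
\end{proof}

We apply this to the error, allowing for a corrector $b=\curl\psi$. Here $\psi\in L^\infty(0,t;W^{2,\infty})$ vanishes on $\Gamma$, $\p_s\psi$ is bounded, and $\|b(s)\|_\infty\to0$ as $s\to0$. Then $b(s)\in V$. Assume $t<T^*$ and set
$$r=u^\nu-u^0-b,\qquad a=\tfrac12(u^\nu+u^0+b).$$
For $\phi\in V$ define the residual
\begin{equation}\label{res}
\begin{aligned}
\E(s;\phi)={}&\int_\Omega\big(\p_s\psi+\nu\curl b+\nu\om^0\big)\cdot\curl\phi\\
&+\int_\Omega\big(u^0\cdot\nabla b+b\cdot\nabla u^0+b\cdot\nabla b\big)\cdot\phi+\nu\int_\Gamma Bu^\nu\cdot\phi .
\end{aligned}
\end{equation}
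Given $x_0\in\overline\Omega$ and $0<\lambda\le1$, choose a ball of radius $\lambda\ell$ compactly contained in $\Omega$, with center within $2\lambda\ell$ of $x_0$. Let $\eta_\lambda$ be the standard mollifier supported in this ball, and write $\langle F\rangle=\int F\eta_\lambda$.

\begin{Lemma}\label{average}
Suppose that \eqref{kappa} holds for this $a$, that $|X(t)-x_0|\le L\ell$ with $L\ge1$, and that $|\E(s;\phi)|\le e(s)\N_s(\phi)$ for all $\phi\in V$ and $0<s<t$. Then
$$\ell^{-1}|\langle r(t)\rangle|+|\langle\nabla r(t)\rangle|\le C_RL\lambda^{-5/2}\ell^{-3/2}\int_0^te(s)\,ds .$$
\end{Lemma}
\begin{proof}
With $v=u^0+b$ we have $u^\nu\cdot\nabla u^\nu-v\cdot\nabla v=a\cdot\nabla r+r\cdot\nabla a$. Hence \eqref{weak} and \eqref{Eu} give, for $\phi\in V$,
$$(\p_sr,\phi)+\int_\Omega(a\cdot\nabla r+r\cdot\nabla a)\cdot\phi+\nu\int_\Omega\curl r\cdot\curl\phi=-\E(s;\phi),$$
where $(\p_sb,\phi)$ means $\int\p_s\psi\cdot\curl\phi$. If $\phi$ solves \eqref{adj}, it follows that $\frac d{ds}\int r\cdot\phi=-\E(s;\phi)$. As $s\to0$, we have $\|r(s)\|_6\to0$ while $\|\phi(s)\|_m$ stays bounded. Therefore
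$$\Big|\int_\Omega r(t)\cdot\eta\Big|\le C_R\big(\|\rho_t\curl\eta\|_m+\|\eta\|_m\big)\int_0^te(s)\,ds .$$
Take $\eta=\ell^{-1}\eta_\lambda e_i$ and $\eta=\p_j\eta_\lambda e_i$. On their support $\rho_t\le CL\ell$, and $\|\nabla^k\eta_\lambda\|_m=C_k(\lambda\ell)^{-k-1/2}$. The claim follows.
\end{proof}

To pass from averages to point values we need regularity at scale $\ell$. Put
$$k(s)=1+\|u^\nu(s)\|_{1,\infty},\qquad\Lambda(t)=\sup_{0<s\le t}(s/t)^{3/4}k(s).$$
By Lemma \ref{local}, $t\Lambda(t)$ is finite, continuous and nondecreasing on $(0,T^*)$, and tends to $0$ with $t$.

\begin{Lemma}\label{holder}
If $t\Lambda(t)\le R$, then $[\nabla u^\nu(t)]_\gamma\le C_R\Lambda(t)\ell^{-\gamma}$ for some $\gamma=\gamma(R)\in(0,1)$.
\end{Lemma}
\begin{proof}
Write $u=u^\nu$, $\om=\om^\nu$ and $M=2\Lambda(t)$. On $[t/2,t]$ we have $k\le M$, and $tM\le2R$. For $s,s'$ in this interval, test \eqref{weak} with the fixed field $u(s)-u(s')$ and integrate from $s'$ to $s$. This gives $\|u(s)-u(s')\|_2^2\le CM^3|s-s'|$. By \eqref{GN},
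\begin{equation}\label{time}
\|u(s)-u(s')\|_\infty\le C_RM(|s-s'|/t)^{1/5}.
\end{equation}
We use the decomposition $\om=(\om\cdot n)n-n\times(n\times\om)+(1-|n|^2)\om$. Let $v$ be $\om\cdot n$, or a component of $n\times\om$ or of $(1-|n|^2)\om$. Each $v$ has the form $\beta\cdot\om$ with a fixed smooth field $\beta$. The vorticity equation gives
$$(\p_s+u\cdot\nabla-\nu\Delta)v=\beta\cdot(\om\cdot\nabla u)+(u\cdot\nabla\beta+\nu\Delta\beta)\cdot\om-2\nu\di(\om_i\nabla\beta_i).$$
The right side is $O(M^2)+\nu\di O(M)$. On $\Gamma$ we have $(1-|n|^2)\om=0$ and $n\times\om=Bu$. The tangential part of $\om$ is thus $\om_\tau=-n\times Bu$, and $\di\om=0$ yields
$$|\p_n(\om\cdot n)|=|\di_\Gamma\om_\tau+(\di n)\,\om\cdot n|\le CM\qquad\mbox{on }\Gamma .$$

Let $\Phi_s$ be the flow of $u$ with $\Phi_t={\rm id}$. It preserves $\Omega$ and the volume, and $|\nabla\Phi_s^{\pm1}|\le C_R$ on $[t/2,t]$. In the variables $\sigma=\nu s$ and $y=\Phi_s^{-1}(x)$, each $v$ solves an equation as in Lemma \ref{DGN}, with
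$$\mathsf a=(\nabla\Phi)^{-1}(\nabla\Phi)^{-T},\qquad|G_1|\le C_RM,\qquad|G_0|\le CM^2/\nu\le C_RM/\ell^2 .$$
For $v=\om\cdot n$ the conormal flux is at most $C_RM$. In the other cases the boundary values are zero or are components of $(Bu)\circ\Phi$. These satisfy the second alternative of Lemma \ref{DGN}, by \eqref{time} and $|\Phi_s-\Phi_{s'}|\le M|s-s'|$. Hence $\|\om(t)\|_{C^\gamma}\le C_RM\ell^{-\gamma}$, and Lemma \ref{divcurl}(b) completes the proof.
\end{proof}

\begin{Proposition}\label{short}
(a) If $t<T^*$ and $t\Lambda(t)\le R$, then $\|w(t)\|_\infty\le C_R\Lambda(t)\sqrt{\nu t}$.

(b) There are $K_0$ and $t_0\in(0,T]$, depending only on $\Omega$, $B$, $T$ and $\sup_t\|u^0\|_{1,\infty}$, such that $T^*>t_0$ and $k\le K_0$ on $(0,t_0]$.
\end{Proposition}
\begin{proof}
Take $\psi=0$, and let $X$ be the trajectory of $a$ with $X(t)=x_0$. Since $\int_0^tk\le4t\Lambda(t)$, condition \eqref{kappa} holds with $CR$ in place of $R$. By \eqref{GN} and the energy bound, $\|u^\nu(s)\|_\infty\le Ck(s)^{3/5}$. The trace inequality and Lemma \ref{hardy} then give
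$$|\E(s;\phi)|\le C\nu k(s)^{3/5}\|\phi\|_{1,1}\le C\nu\ell^{-1/2}k(s)^{3/5}\N_s(\phi).$$
Since $\int_0^tk^{3/5}\le Ct\Lambda(t)^{3/5}$, Lemma \ref{average} yields
\begin{equation}\label{first}
\ell^{-1}|\langle w(t)\rangle|+|\langle\nabla w(t)\rangle|\le C_R\lambda^{-5/2}\Lambda(t)^{3/5}.
\end{equation}
Take $\lambda=1$ and use $\|\nabla w(t)\|_\infty\le C\Lambda(t)$. This proves (a).

For (b), suppose that $t\Lambda(t)\le1$. From \eqref{first} and Lemma \ref{holder} with $R=1$,
$$k(t)\le C+C\lambda^\gamma\Lambda(t)+C\lambda^{-5/2}\Lambda(t)^{3/5}.$$
Fix $\lambda$ small and apply Young's inequality to get $k(t)\le\frac12\Lambda(t)+\frac12K_0$. The same inequality holds at every $s\le t$. Multiplying it by $s^{3/4}$ and taking the supremum, we find $\Lambda(t)\le K_0$. Let $t_0=\min\{T,1/(2K_0)\}$. For $t\le t_0$, we have shown that $t\Lambda(t)\le1$ implies $t\Lambda(t)\le1/2$. By continuity, $\Lambda(t)\le K_0$ for all $t\le t_0$ with $t<T^*$. Lemma \ref{local} then gives $T^*>t_0$.
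\end{proof}

\section{Pointwise estimates of the remainder}

We now use the continuity of $\nabla u^0$. Put
$$K=K_0+3+\sup_t\|u^0\|_{1,\infty}+\sup|\p_zu^b| .$$
Let $T_\nu\le T$ be the largest time such that $k\le K$ on $(0,T_\nu]$. Then $t_0\le T_\nu<T^*$. Constants in this section may depend on $K$. By Proposition \ref{short}(a) and Lemma \ref{holder},
\begin{equation}\label{boot}
\|w(s)\|_\infty\le C\sqrt{\nu s},\qquad[\nabla u^\nu(s)]_\gamma\le C(\nu s)^{-\gamma/2},\qquad0<s\le T_\nu .
\end{equation}

Fix $t\in(0,T_\nu]$, a number $H\ge1$, and a trajectory $X(s)$ of $u^0$. Put
$$\ell=\sqrt{\nu t},\qquad h=H\ell,\qquad\chi(s,x)=\chi_0\big((x-X(s))/h\big),$$
with $\chi_0$ as in Lemma \ref{hardy}. The symbol $o(1)$ denotes quantities that tend to $0$ with $\nu$ for fixed $H$, uniformly in $0<s\le t\le T_\nu$ and in the trajectory. Constants $C$ do not depend on $H$. We consider two situations.

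\smallskip
(I) The trajectory $X(s)=\xi(s)$ lies on $\Gamma$. With $W$ from Lemma \ref{profile}, we take
$$\psi(s,x)=\nu\chi(s,x)\,n_0\times W(s,d(x)/\e).$$

(II) The ball of radius $2h$ about $X(s)$ lies in $\Omega$ for all $s\le t$. We take $\psi=0$.
\smallskip

In case (I), with $z=d(x)/\e$,
\begin{equation}\label{b}
b=\curl\psi=-\e\chi\,n\times(n_0\times U)+\nu\nabla\chi\times(n_0\times W).
\end{equation}
By Lemma \ref{profile}, $|\psi|\le C\nu$, $|b|\le C\sqrt{\nu s}$ and $|\nabla b|\le C$. On $|x-X(s)|\le h$ we have $\chi=1$ and $n=n_0+O(h)$, so
\begin{equation}\label{binner}
b=\e(U+o(1)),\qquad\nabla b=-\p_zU\otimes n_0+o(1).
\end{equation}
In both cases $\|a\|_{1,\infty}\le C$ and $|a-u^0|\le C\ell$. Hence \eqref{kappa} holds with $R=C$.

\begin{Lemma}\label{small}
In both cases, for $\phi\in V$ and $0<s<t$,
$$|\E(s;\phi)|\le\nu\ell^{-1/2}\big(CH^{-1/2}+o(1)\big)\N_s(\phi).$$
\end{Lemma}
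\begin{proof}
\textbf{Step 1: divergence form.} We use the identities
\begin{gather*}
u^0\cdot\nabla b+b\cdot\nabla u^0=\curl(b\times u^0)+2b\cdot\nabla u^0,\\
b\times u^0=u^0\cdot\nabla\psi+(\nabla u^0)^T\psi-\nabla(u^0\cdot\psi).
\end{gather*}
On $\Gamma$, the field $b\times u^0$ is normal and $\psi$ vanishes. Integration by parts therefore gives
\begin{align*}
\int_\Omega\curl(b\times u^0)\cdot\phi&=\int_\Omega\big(u^0\cdot\nabla\psi+(\nabla u^0)^T\psi\big)\cdot\curl\phi,\\
\int_\Omega(b\cdot\nabla u^0)\cdot\phi&=\int_\Omega\psi\cdot\curl(\phi_i\nabla u^0_i)=\int_\Omega\nabla\phi_i\cdot(\nabla u^0_i\times\psi).
\end{align*}
Also $\int_\Gamma Bu^0\cdot\phi=\int_\Omega\di\big((Bu^0\cdot\phi)n\big)$, and $|\int_\Gamma Bw\cdot\phi|\le C\ell\|\phi\|_{1,1}$ by \eqref{boot}. Inserting these in \eqref{res} and using Lemma \ref{hardy}, we obtain
\begin{equation}\label{EF}
\E(s;\phi)=\int_\Omega F:\nabla\phi+O(\nu)\N_s(\phi).
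\end{equation}
Here the matrix $F$ acts on a vector $v$ by
\begin{gather*}
Fv=Q\times v+2(\nabla u^0)(\psi\times v)-(b\cdot v)b+\nu(n\cdot v)Bu^0,\\
Q=(\p_s+u^0\cdot\nabla)\psi+(\nabla u^0)^T\psi+\nu\curl b+\nu\om^0 .
\end{gather*}
Since $X'=u^0(s,X)$, we have $|(\p_s+u^0\cdot\nabla)\chi|\le C$. Moreover, in case (I),
$$(\p_s+u^0\cdot\nabla)\big[n_0\times W(s,d/\e)\big]=\p_s(n_0\times W)+\frac{u^0\cdot\nabla d}{d}\,z\,n_0\times U,$$
and $|u^0\cdot\nabla d|\le Cd$. So $|F|\le C\nu$ everywhere, in both cases.

\textbf{Step 2: frozen coefficients.} We claim that
\begin{equation}\label{freeze}
F=F_0+\nu\,o(1)\quad\mbox{on }|x-X(s)|\le h,\qquad|F_0|\le C\nu,
\end{equation}
where $F_0$ is independent of $x$ in case (II), and depends on $x$ only through $d(x)$ in case (I). In case (II), take $F_0=F(s,X(s))$ and use the uniform continuity of $\nabla u^0$.

In case (I), integrating $\nabla u^0$ along the normal shows that $u^0\cdot\nabla d/d=f+o(1)$ on $|x-X|\le h$. In view of \eqref{binner}, \eqref{freeze} holds with
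\begin{gather*}
\nu^{-1}F_0v=Q_0\times v+2A\big((n_0\times W)\times v\big)-(U\cdot v)U+(n_0\cdot v)Bu^0,\\
Q_0=\p_s(n_0\times W)+fz\,n_0\times U+A^T(n_0\times W)-n_0\times\p_zU+\om^0,
\end{gather*}
where $Bu^0$ and $\om^0$ are evaluated at $(s,\xi(s))$. The vectors $U,W,n_0'$ are tangent at $\xi(s)$, so $n_0'\times W$ is parallel to $n_0$. Since ${\rm tr}\,A=0$, we also have $A^T(n_0\times W)=-An_0\times W-n_0\times AW$. Hence
$$Q_0\times n_0=P_0\p_sW+fzU-fW-P_0AW-\p_zU-n_0\times\om^0 .$$
Adding the other terms and using \eqref{Weq}, we find
\begin{equation}\label{zero}
\nu^{-1}P_0F_0n_0=P_0(\p_sW+AW)+f(zU-W)-\p_zU+g=0 .
\end{equation}

\textbf{Step 3: conclusion.} By \eqref{freeze}, \eqref{rho} and Lemma \ref{hardy},
$$\Big|\int_\Omega(F-\chi F_0):\nabla\phi\Big|\le\nu\big(o(1)\ell^{-1/2}+Ch^{-1/2}\big)\N_s(\phi).$$
It remains to treat $\int\chi F_0:\nabla\phi$. In case (II), integration by parts bounds it by $C\nu\|\nabla\chi\|_6\|\phi\|_m\le C\nu h^{-1/2}\N_s(\phi)$.

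In case (I), \eqref{zero} says that $F_0n_0=\beta n_0$ for a scalar $\beta(s,d)=O(\nu)$. As $\di\phi=0$, we may replace $F_0$ by $F_0-\beta I$, and then $F_0=F_0P_0$. Let $P=I-n\otimes n$. On the support of $\chi$ we have $|P-P_0|\le Ch$, so replacing $P_0$ by $P$ costs at most $C\nu h\ell^{-1/2}\N_s(\phi)$. The rows of $P$ are tangent to the level surfaces of $d$. Thus integration by parts produces neither a boundary term nor a derivative of $F_0$:
$$\Big|\int_\Omega\chi F_0P:\nabla\phi\Big|=\Big|\int_\Omega\phi_i(F_0)_{ik}\,\p_j(\chi P_{kj})\Big|\le C\nu(h^{-1/2}+1)\N_s(\phi).$$
Together with \eqref{EF} and $h=H\ell\to0$, these bounds prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix a large $L$ and $\lambda\in(0,1]$. Let $t\in(0,T_\nu]$ and $x_0\in\overline\Omega$.

If $d(x_0)\le L\ell$, we use (I) with $\xi(t)=\bar x_0$ and $H=L^4$. If $d(x_0)>L\ell$, we take the trajectory with $X(t)=x_0$. Since $|u^0\cdot\nabla d|\le Cd$, it stays at distance at least $cL\ell$ from $\Gamma$, so (II) applies with $H=cL/4$. In both cases Lemmas \ref{average} and \ref{small} give
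$$\ell^{-1}|\langle r(t)\rangle|+|\langle\nabla r(t)\rangle|\le C\lambda^{-5/2}L^{-1/2}+o(1).$$

Consider the oscillations at time $t$ on $|x-x_0|\le3\lambda\ell$. That of $r/\ell$ is at most $C\lambda$. That of $\nabla u^\nu$ is at most $C\lambda^\gamma$ by \eqref{boot}, and that of $\nabla u^0$ is $o(1)$. Since $d/\e=\sqrt t\,d/\ell$, Lemma \ref{profile} and \eqref{binner} bound the oscillation of $\nabla b$ by $\varpi(\lambda)+o(1)$. Here $\varpi$ is a fixed function with $\varpi(0+)=0$. Therefore
$$\ell^{-1}|r(t,x_0)|+|\nabla r(t,x_0)|\le C\lambda^\gamma+\varpi(\lambda)+C\lambda^{-5/2}L^{-1/2}+o(1).$$

In case (I), $n(x_0)=n_0$. So at $(t,x_0)$ we have $b=\e u^b_\nu$ and $\nabla b=-(\p_zu^b)_\nu\otimes n+o(1)$. In case (II), $b=0$, and \eqref{decay} gives $\ell^{-1}\e|u^b_\nu|+|(\p_zu^b)_\nu|\le Ce^{-cL^2}$ at $(t,x_0)$. Let $\nu\to0$, then $L\to\infty$, and then $\lambda\to0$. This proves \eqref{main2} with the supremum taken over $(0,T_\nu]$.

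It follows that $k\le K-1$ on $(0,T_\nu]$ for small $\nu$. By continuity of $k$, this forces $T_\nu=T$. Now \eqref{main1} follows from the definition of $T_\nu$ and \eqref{boot}. The last assertion follows from \eqref{main2}, because $\p_zu^b\equiv0$ if and only if $g\equiv0$.
\end{proof}

\section{$W^{1,p}$-estimates}

Fix $2\le p<\infty$ and put $\mu(h)=\sup_{t\le T}\mu_p(\nabla u^0(t),h)$. We first show that this quantity is controlled by the vorticity at any single time.

\begin{Lemma}\label{prop}
Uniformly in $s\in[0,T]$, as $h\to0$,
$$\mu(h)\le C\mu_p(\om^0(s),h)+o(h^{1/p}).$$
\end{Lemma}
\begin{proof}
Let $|y|\le h$ and $L\ge2$. Take a cutoff $\chi$ that vanishes outside $\Omega_{Lh}$ and equals $1$ on $\Omega_{2Lh}$, with $|\nabla\chi|\le C/(Lh)$. Apply $\|\nabla v\|_p\le C(\|\curl v\|_p+\|\di v\|_p)$ in $\R^3$ to $v=\chi\delta_yu^0$. Since $|\delta_yu^0|\le Ch$,
$$\|\delta_y\nabla u^0\|_{L^p(\Omega_{2Lh})}\le C\mu_p(\om^0,h)+CL^{\frac1p-1}h^{1/p}.$$
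For fixed $L$, the rest of $\Omega_h$ contributes $o(h^{1/p})$, by uniform continuity of $\nabla u^0$. As $L$ is arbitrary,
\begin{equation}\label{mod}
\mu_p(\nabla u^0(t),h)\le C\mu_p(\om^0(t),h)+o(h^{1/p}).
\end{equation}

Next define
$$I(F,h)^p=h^{-3}\iint_{x,x'\in\Omega,\ |x-x'|\le h}|F(x)-F(x')|^p\,dx\,dx' .$$
Comparing $F(x)$ and $F(x+y)$ with $F(x+y')$, and averaging over $|y'-y/2|\le h/2$, gives $\mu_p(F,h)\le CI(F,h)$. Conversely, $I(F,h)\le C\mu_p(F,h)+o(h^{1/p})$ for $F=\om^0(t)$ or $\nabla u^0(t)$, again by uniform continuity. Also $\mu_p(F,2h)\le2\mu_p(F,h)$. Integrate the vorticity equation along pairs of trajectories. The flow preserves volume and is bi-Lipschitz with some constant $c_1$, so Minkowski's inequality gives
$$I(\om^0(t),h)\le CI(\om^0(s),c_1h)+C\Big|\int_s^tI(\nabla u^0(\tau),c_1h)\,d\tau\Big| .$$
By \eqref{mod} and the preceding comparisons,
$$\mu_p(\om^0(t),h)\le C\mu_p(\om^0(s),h)+C\Big|\int_s^t\mu_p(\om^0(\tau),h)\,d\tau\Big|+o(h^{1/p}).$$
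Gronwall's lemma and \eqref{mod} finish the proof.
\end{proof}

Let $F_\e=\eta_\e*F$ denote standard mollification at scale $\e$, which is defined on $\Omega_\e$. Put $\theta=\om^\nu-\om^0_\e$. For $L\ge1$ let $\chi=\chi_1(d/(L\e))$, where $\chi_1$ is a smooth cutoff with $\chi_1=0$ on $[0,2]$ and $\chi_1=1$ on $[3,\infty)$. Finally, set
$$S=\{2L\e\le d\le3L\e\},\qquad\sigma_L=\sup_t\big\||\nabla w|+|w|/\e\big\|_{L^p(S)} .$$

\begin{Lemma}\label{interior}
For small $L\e$, with $C$ independent of $L$,
$$\sup_t\|\chi\nabla w\|_p^p+\nu\int_0^T\!\!\int_\Omega\chi^p|\theta|^{p-2}|\nabla\theta|^2\le C\big(\mu(\e)+\sigma_L\big)^p .$$
\end{Lemma}
\begin{proof}
On $\Omega_\e$ let $q(t,x)=\e^{-3}\int_{|y|\le\e}|\delta_y\nabla u^0(t,x)|\,dy$. Then $\|q\|_{L^p(\Omega_\e)}\le C\mu(\e)$ and
\begin{equation}\label{q}
|\om^0_\e-\om^0|+\e|\nabla\om^0_\e|+\e^2|\nabla^2\om^0_\e|\le Cq .
\end{equation}
The two vorticity equations give $(\p_t+u^\nu\cdot\nabla-\nu\Delta)\theta=G$, where
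\begin{align*}
G={}&\om^\nu\cdot\nabla u^\nu-(\om^0\cdot\nabla u^0)_\e-w\cdot\nabla\om^0_\e+\nu\Delta\om^0_\e\\
&+\int\nabla\eta_\e(y)\cdot\big(u^0(x-y)-u^0(x)\big)\big(\om^0(x-y)-\om^0(x)\big)\,dy .
\end{align*}
In the last term, the usual transport commutator, we subtracted $\om^0(x)$ using $\di u^0_\e=0$. By \eqref{main1} and \eqref{q}, $|G|+|\theta|\le C(|\nabla w|+q)$.

Let $Y=\|\chi\theta\|_p^p$ and $D=\int\chi^p|\theta|^{p-2}|\nabla\theta|^2$. The Calder\'on-Zygmund inequality for $\chi w$ gives
\begin{equation}\label{CZ}
\|\chi\nabla w\|_p\le C\big(Y^{1/p}+\mu(\e)+\sigma_L\big).
\end{equation}
Since $|u^\nu\cdot\nabla d|\le Cd$, we have $|u^\nu\cdot\nabla\chi|+\nu|\nabla\chi|^2\le C\mathbf 1_S$. Multiplying the equation for $\theta$ by $\chi^p|\theta|^{p-2}\theta$, we get
$$Y'+c\nu D\le CY^{1-1/p}\|\chi G\|_p+C\int_S|\theta|^p\le CY+C\big(\mu(\e)+\sigma_L\big)^p .$$
As $t\to0$, $\om^\nu(t)$ is bounded and tends to $\om_0$ in $L^2$. Hence $Y(0+)\le C\mu(\e)^p$. Gronwall's lemma and \eqref{CZ} give the result.
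\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Take $L=1$. By \eqref{main1}, $\sigma_1$ and $\|\nabla w\|_{L^p(d\le3\e)}$ are at most $C\e^{1/p}$. The upper bound follows from Lemma \ref{interior} and Lemma \ref{prop} with $s=0$. It gives the ``if'' part.

Conversely, suppose that $\sup_t\|w\|_{1,p}\le C\e^{1/p}$ for all small $\e$. By Lemma \ref{interior} with $L=1$, there is a time $s=s(\e)$ at which
$$\e^2\int_{\Omega_{3\e}}|\theta|^{p-2}|\nabla\theta|^2\le C\big(\mu(\e)+\e^{1/p}\big)^p .$$
Let $0<\lambda\le1$ and $|y|\le\lambda\e$. Since $|\delta_y\theta|^{p/2}\le C|\delta_y(|\theta|^{p/2-1}\theta)|$, at time $s$ we have
$$\|\delta_y\theta\|_{L^p(\Omega_{4\e})}\le C\lambda^{2/p}\big(\mu(\e)+\e^{1/p}\big).$$
By \eqref{q}, $\|\delta_y\om^0_\e\|_{L^p(\Omega_{4\e})}\le C\lambda\mu(\e)$. Write $\om^0=\om^0_\e+\theta-\curl w$ on $\Omega_{3\e}$, and use the boundedness of $\om^0$ in the remaining layer. With Lemma \ref{prop} at time $s$, we obtain
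$$\mu(\lambda\e)\le C\mu_p(\om^0(s),\lambda\e)+C\e^{1/p}\le C_*\lambda^{2/p}\mu(\e)+C_*\e^{1/p},$$
where $C_*$ is independent of $\lambda$ and $\e$. Fix $\lambda<1$ with $C_*\lambda^{1/p}\le1/2$. Then $\beta(\e)=\e^{-1/p}\mu(\e)$ satisfies $\beta(\lambda\e)\le\frac12\beta(\e)+C$ for all $\e\le\e_0$. It is bounded on $[\lambda\e_0,\e_0]$, hence on $(0,\e_0]$. In particular $\om_0\in B^{1/p}_{p,\infty}(\Omega)$.

(b) For fixed $L$, \eqref{main2} gives, uniformly in $t$,
$$\e^{-1}\int_{d\le3L\e}|\nabla w|^p\,dx\longrightarrow\int_\Gamma\int_0^{3L}|\p_zu^b|^p\,dz\,d\xi .$$
Letting $L\to\infty$ proves the lower bound. By \eqref{main2} and \eqref{decay}, $\limsup\e^{-1/p}\sigma_L\le CL^{1/p}e^{-cL^2}$. If $\mu_p(\om_0,h)=o(h^{1/p})$, then $\mu(\e)=o(\e^{1/p})$ by Lemma \ref{prop}. Lemma \ref{interior} then yields
$$\limsup_{\nu\to0}\ \sup_t\ \e^{-1}\int_{d\ge3L\e}|\nabla w|^p\,dx\le CLe^{-cL^2}.$$
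The right side tends to $0$ as $L\to\infty$, which proves the equality.

(c) Take $L=1$. By Lemma \ref{prop} and \eqref{q} with $p=2$,
$$\|\om^0-\chi\om^0_\e\|_2+\e\|\nabla(\chi\om^0_\e)\|_2\le C\e^{1/2}.$$
Hence $|\int\om^0\cdot\curl w|\le C\e^{1/2}\|\curl w\|_2+C\e^{-1/2}\|w\|_2$. The energy identity reads
$$\frac12\frac d{dt}\|w\|_2^2+\nu\|\curl w\|_2^2=-\int_\Omega(w\cdot\nabla u^0)\cdot w-\nu\int_\Omega\om^0\cdot\curl w-\nu\int_\Gamma Bu^\nu\cdot w .$$
By \eqref{main1} the last term is $O(\e^3)$. Young's inequality gives $\frac d{dt}\|w\|_2^2\le C\|w\|_2^2+C\e^3$, so $\|w\|_2\le C\nu^{3/4}$. Interpolating with $\|w\|_\infty\le C\nu^{1/2}$ completes the proof.
\end{proof}

\end{document}
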